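\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title[Sextic threefolds and quadratic normality]
{Sextic threefolds in $\p^5$, quadratic normality, and a $3\times 6$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the existence of the two families of
non quadratically normal sextic threefolds in $\p^5$ found by De Poi and
Mezzetti. Their invariants are read off from the cokernel of one $3\times 6$
matrix. The original statement also asserts that these threefolds are locally
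Cohen-Macaulay. We show that this clause contradicts the others, and we determine
exactly where it fails.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Severi \cite{Sev}, the projected Veronese surface is the only
nondegenerate integral surface in $\p^4$ that is not linearly normal. Its
counterpart in $\p^5$ is the Palatini scroll, a smooth threefold $X$ of degree $7$
which is \emph{not quadratically normal}: $h^1(\II_X(2))\neq 0$. Peskine and Van de
Ven asked whether there are other such threefolds (see \cite{Sch}). The question is
tied to the \emph{lifting problem} for cubics by the exact sequence
\begin{equation}\label{eq:lift}
H^0(\II_X(3))\to H^0(\II_{X\cap H}(3))\to H^1(\II_X(2))\to H^1(\II_X(3)),
\end{equation}
where $\II_{X\cap H}$ is the ideal sheaf of $X\cap H$ in a hyperplane $H$.

De Poi and Mezzetti found singular examples, as focal loci of congruences of lines.
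Their main result \cite[Theorem~3]{DM} asserts the existence of two families of
locally Cohen-Macaulay (lCM) sextic threefolds of sectional genus one, nonsingular
in codimension one, with $h^1(\II_X(2))=1$, which lie on no cubic although their
hyperplane sections do.

With the clause ``lCM'' this statement is false. (The clause is absent from the
abstract of the journal version; our references to \cite{DM} and \cite{Han} are to
the arXiv texts.) We work over $\CC$, and we prove:

\begin{thm}\label{thm:no}
Let $X\subset\p^5$ be a threefold of degree $6$ and sectional genus one, nonsingular
in codimension one. Then the locus where $X$ is not Cohen-Macaulay has positive
dimension.
\end{thm}

Our main purpose is to give a simple proof of all the other assertions of
\cite[Theorem~3]{DM}, together with the correct form of that clause.

\begin{thm}\label{thm:main}
There are two irreducible families of integral threefolds $X\subset\p^5$ of degree
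$6$ and sectional genus one, nonsingular in codimension one, with the following
properties.
\begin{enumerate}
\item\label{it:coh} $h^1(\II_X(2))=1$, $h^0(\II_X(3))=0$, and
$h^0(\II_{X\cap H}(3))=1$ for every hyperplane $H$.
\item\label{it:depth} $X$ is Cohen-Macaulay outside a twisted cubic $C\subset X$, and
has depth $2$ at the closed points of $C$.
\item\label{it:two} The linear span of $C$ meets $X$ in a surface for the first
family, and only along $C$ for the second. Hence no member of one family is
projectively equivalent to a member of the other.
\end{enumerate}
\end{thm}

In \cite{DM} one first constructs two congruences of lines. The Hilbert polynomial,
the singular locus and the resolution of their focal threefolds are then computed
with Macaulay2. The work closest to ours is that of Han \cite[Section~4]{Han}. He
relates the second family to the general Fano fourfold of genus $9$ and describes the
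normalization of its members. He also constructs, from a complex of instanton type, a
rank two reflexive sheaf $K$ on $\p^5$, singular along a twisted cubic, with
$h^0(K(1))=0$, $h^0(K(2))=13$ and $h^1(K)=1$ \cite[Corollary~4.7]{Han}. We start from
a complex of the same kind, \eqref{eq:monad} below, and the credit for bringing it
into this problem is his. Banded matrices of this sort are familiar from the special
instanton bundles of \cite{OS}.

The simplification consists in bordering the $2\times 6$ matrix of this complex with
a row of quadrics. The cokernel is then a Cohen-Macaulay module with Hilbert function
$(k+1)^3$. It contains the coordinate ring of $X$, and the quotient is a module with
two generators that can be described by inspection. The theorem follows from this one
exact sequence, for both families at once. We need no congruences, Fano fourfolds,
Chern classes or cohomology of reflexive sheaves. Apart from standard facts on depth,
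the only tools are Bertini's theorem and the Buchsbaum-Eisenbud exactness criterion.

Section~\ref{sec:1} contains the proof of Theorem~\ref{thm:no}.
Section~\ref{sec:2}, which is independent of the other two, contains the whole proof
of Theorem~\ref{thm:main}. In Section~\ref{sec:3} we check that our two families are
those of \cite{DM}.

\section{Threefolds of degree $6$ and sectional genus one}\label{sec:1}

We use two classical results. Severi's theorem \cite{Sev} (see also \cite{Da}) says
that a nondegenerate integral surface in $\p^5$ whose secant variety is not $\p^5$ is
a cone or a Veronese surface. Mumford's vanishing theorem \cite{Mum} gives
$H^1(\OO_S(-1))=0$ for every normal projective surface $S$.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that $X$ is Cohen-Macaulay outside a finite set. A general hyperplane section
$S\subset\p^4$ is then Cohen-Macaulay and nonsingular in codimension one, hence normal
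by Serre's criterion. It is irreducible, since any two surfaces in $\p^4$ meet. Its
general hyperplane section $Y$ is a smooth elliptic sextic. As $Y$ is not a plane
curve, $S$ spans $\p^4$. Consider
\[
0\to\OO_S(k-1)\to\OO_S(k)\to\OO_Y(k)\to 0.
\]
For $k=0$, Mumford's theorem gives $h^1(\OO_S)\le h^1(\OO_Y)=1$. For $k=1$ we then get
$h^0(\OO_S(1))\ge 1+6-1=6$.

So $S$ is an isomorphic projection of a nondegenerate sextic surface $S'\subset\p^5$,
and the centre of projection lies outside the secant variety of $S'$. The Veronese
surface has degree $4$, so $S'$ is a cone. Its Zariski tangent space at the vertex has
dimension $5$, which is impossible because $S'\cong S\subset\p^4$.
\end{proof}

\begin{rmk}
In \cite[Example~1]{DM} the lCM property is deduced from a resolution
$0\to F_4\to\dots\to F_0\to\II_X\to 0$ in which $F_3\to F_2$ has constant rank. This
shows that $\II_X$ has locally projective dimension at most $2$, that is, that $X$ has
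depth at least $2$ at its closed points. The Cohen-Macaulay property would require
projective dimension at most $1$. Thus the computation in \cite{DM} agrees with
Theorem~\ref{thm:main}\eqref{it:depth}.
\end{rmk}

\section{The two families}\label{sec:2}

Let $R=\CC[s,t,x_1,\dots,x_4]$ be the coordinate ring of $\p^5$ and $\mm$ its
irrelevant ideal. Put
\[
A=\begin{pmatrix}x_1&x_2&x_3\\x_2&x_3&x_4\end{pmatrix},\quad
T=\begin{pmatrix}s&t&0\\0&s&t\end{pmatrix},\quad
\beta=\begin{pmatrix}A&T\end{pmatrix},\quad
\alpha=\begin{pmatrix}T^\top\\-A^\top\end{pmatrix}.
\]
The matrix $AT^\top$ is symmetric, so $\beta\alpha=0$. Let $L$ be the $3$-space
$s=t=0$, and let $C\subset L$ be the twisted cubic $\rk A<2$. On $U=\p^5\setminus C$
both $\alpha$ and $\beta$ have rank two. Hence the cohomology of
\begin{equation}\label{eq:monad}
\OO_U(1)^2\xrightarrow{\alpha}\OO_U(2)^6\xrightarrow{\beta}\OO_U(3)^2
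\end{equation}
is a vector bundle $E$ of rank two on $U$.

Let $m_{ij}$ be the minor of $\beta$ on the columns $i,j$, and let
$\Delta=(m_{23},-m_{13},m_{12})^\top$ be the cross product of the rows of $A$. Write
$\varepsilon_1,\dots,\varepsilon_6$ for the standard basis. By Cramer's rule, $\beta$
kills the vectors of quadrics
\[
\sigma_{ijk}=m_{jk}\varepsilon_i-m_{ik}\varepsilon_j+m_{ij}\varepsilon_k,
\qquad 1\le i<j<k\le 6.
\]
So every $c=(c_{ijk})\in\CC^{20}$ gives a section of $E$, represented by
\[
\sigma=\sum c_{ijk}\sigma_{ijk}=\begin{pmatrix}a\\b\end{pmatrix},
\qquad Aa+Tb=0,
\]
where $a$ and $b$ are columns of three quadrics. Let $Z\subset U$ be the zero scheme
of this section. The first and the second family will be parametrized by dense open
subsets of
\[
V_1=\{c\mid c_{123}=0\}\qquad\text{and}\qquad V_2=\CC^{20}.
\]

\begin{lem}\label{lem:bertini}
If $c$ is general in $V_1$ or in $V_2$, then $Z$ is smooth of codimension two outside a
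set of dimension at most one. Moreover, $Z\cap L$ is a surface in the first case and is
empty in the second.
\end{lem}

\begin{proof}
Where $m_{ij}\ne 0$, the four Cramer vectors whose indices include $i$ and $j$ form a
basis of $\ker\beta$. Outside $L$ we can take $i,j\ge 4$. So the sections given by $V_2$
generate $E$ on $U$, and those given by $V_1$ generate it on $\p^5\setminus L$. By
Bertini's theorem, the general section vanishes transversally on these respective open
sets.

On $L$ we have $a=c_{123}\Delta$ and $b=B\Delta$, where the entries of the $3\times3$
matrix $B$ are, up to sign, the nine $c_{ijk}$ with $j\le 3<k$. At $p\in L\setminus C$
the image of $\alpha$ consists of the vectors $(0,b')$ with $\Delta^\top b'=0$. Therefore
\[
p\in Z\iff c_{123}=0\ \text{ and }\ (\Delta^\top B\Delta)(p)=0.
\]
This proves the last assertion.

It remains to study $Z$ along $L$ for $c\in V_1$. Each $p\in L\setminus C$ imposes exactly
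one linear condition on $V_1$, so
\[
J=\{(c,p)\in V_1\times(L\setminus C)\mid p\in Z\}
\]
is irreducible of dimension $\dim V_1+2$. It suffices to find one pair in $J$ at which
the section vanishes transversally. Indeed, the non-transversal pairs then form a closed
set of dimension at most $\dim V_1+1$, whose general fibre over $V_1$ has dimension at most
one.

Take $\sigma=\sigma_{134}$, and let $p$ have $x_1=x_4=1$ and all other coordinates zero.
Near $p$ the minor $m_{13}$ is invertible, so the coordinates $2,4,5,6$ trivialize
$\ker\beta$. In these coordinates $\sigma=(0,m_{13},0,0)$, and the columns of $\alpha$ are
$(t,-x_1,-x_2,-x_3)$ and $(s,-x_2,-x_3,-x_4)$. So near $p$ the scheme $Z$ is given by
\[
\rk\begin{pmatrix}t&x_2&x_3\\s&x_3&x_4\end{pmatrix}<2.
\]
In the chart $x_4=1$ this is the smooth threefold $t=sx_3$, $x_2=x_3^2$, which contains $p$.
\end{proof}

We shall use twice the following case of the Buchsbaum-Eisenbud criterion \cite{BE}. A
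complex $0\to F_2\xrightarrow{\psi}F_1\xrightarrow{\varphi}F_0$ of finite free modules over
a polynomial ring is exact if $\rk\varphi=\rk F_1-\rk F_2$ and the maximal minors of $\psi$
vanish in codimension at least two.

\begin{lem}\label{lem:M}
Let $M$ be the cokernel of $\beta\colon R(-2)^6\to R(-1)^2$. There is an exact sequence
\[
0\to\CC(-2)\to M\to\overline M\to 0,
\]
where $\overline M$ is a Cohen-Macaulay module of dimension two, supported on the cone over
$C$, with $\dim\overline M_k=3k-1$ for $k\ge 1$. In particular $H^0_\mm(M)=\CC(-2)$.
\end{lem}

\begin{proof}
The module $M$ has two generators $e_1,e_2$ of degree one, with relations
\[
se_1=te_2=te_1+se_2=0,\qquad x_ie_1+x_{i+1}e_2=0\quad(i=1,2,3).
\]
The element $f=te_1=-se_2$ generates $(s,t)M$. It is not zero, since $te_1$ is not a linear
combination of the six relations. It is killed by $\mm$: clearly $sf=tf=0$, and
\[
x_if=-x_{i+1}te_2=0\quad(i\le 3),\qquad x_4f=x_3se_1=0.
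\]
So $(s,t)M\cong\CC(-2)$. The quotient $\overline M=M/(s,t)M$ is the cokernel of $A$ over
$\overline R=\CC[x_1,\dots,x_4]$, so its support is the cone over $C$. By the criterion it
has the resolution
\[
0\to\overline R(-4)\xrightarrow{\Delta}\overline R(-2)^3\xrightarrow{A}
\overline R(-1)^2\to\overline M\to 0.
\]
Hence it has depth two, and its Hilbert series is
$(2z-3z^2+z^4)/(1-z)^4=\sum_{k\ge1}(3k-1)z^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be general in $V_1$ or in $V_2$. Border $\beta$ and $\alpha$ as follows:
\[
\Phi=\begin{pmatrix}A&T\\b^\top&-a^\top\end{pmatrix},\qquad
\Psi=\begin{pmatrix}T^\top&a\\-A^\top&b\end{pmatrix}.
\]
From $\beta\alpha=0$ and $Aa+Tb=0$ we get $\Phi\Psi=0$. Up to reordering rows and changing
signs of rows and columns, $\Psi$ is the transpose of $\Phi$. So the two matrices have the
same ideal of $3\times3$ minors. Since $\Psi=(\alpha\ \ \sigma)$, this ideal defines $Z$ on
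$U$, and by Lemma~\ref{lem:bertini} it has codimension at least two. By the criterion, the
cokernel $N$ of $\Phi$ has the resolution
\[
0\to R(-3)^2\oplus R(-4)\xrightarrow{\Psi}R(-2)^6\xrightarrow{\Phi}
R(-1)^2\oplus R\to N\to 0.
\]
Thus $N$ has depth at least $4$, and its Hilbert series is
\[
\frac{1+2z-6z^2+2z^3+z^4}{(1-z)^6}=\frac{1+4z+z^2}{(1-z)^4}=\sum_{k\ge0}(k+1)^3z^k.
\]
So $N$ is Cohen-Macaulay of dimension $4$.

Let $I$ be the annihilator of the generator of degree zero of $N$, and let $X\subset\p^5$ be
the scheme defined by $I$. Dividing $N$ by that generator deletes the last row of $\Phi$, so
we have an exact sequence
\begin{equation}\label{eq:key}
0\to R/I\to N\to M\to 0.
\end{equation}
Since $R/I\subset N$, the ideal $I$ is saturated, and $X$ has pure dimension three and no
embedded components.

\emph{Degree, genus and cohomology.} By \eqref{eq:key} and Lemma~\ref{lem:M},
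\[
\dim(R/I)_k=(k+1)^3-(3k-1)=k^3+3k^2+2\qquad\text{for }k\ge3.
\]
A general curve section therefore has Hilbert polynomial $6k$, so $X$ has degree $6$ and
sectional genus one. For $k=3$ we find $\dim(R/I)_3=56=\dim R_3$, so $h^0(\II_X(3))=0$. Since
$H^0_\mm(N)=H^1_\mm(N)=0$, sequence \eqref{eq:key} also gives
\[
\bigoplus_kH^1(\II_X(k))\cong H^1_\mm(R/I)\cong H^0_\mm(M)=\CC(-2).
\]
Hence $h^1(\II_X(2))=1$ and $h^1(\II_X(3))=0$.

\emph{Singularities.} On $U$ the sheaf $\widetilde M$ vanishes, so $\OO_X=\widetilde N$ there.
It follows that $X\cap U$ is Cohen-Macaulay and is defined by the Fitting ideal of $N$, that is,
by the $3\times3$ minors of $\Phi$. So $X\cap U=Z$, and $\dim\Sing X\le1$ by
Lemma~\ref{lem:bertini}. At a closed point $p\in C$, the stalks of $\widetilde N$ and
$\widetilde M$ have depth $3$ and $1$. By \eqref{eq:key}, $\OO_{X,p}$ is nonzero of depth $2$.
This proves \eqref{it:depth}. It also shows that $C$ and its span $L$ are determined by $X$, so
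\eqref{it:two} follows from Lemma~\ref{lem:bertini}.

\emph{Integrality.} The scheme $X$ is generically smooth and has no embedded components, so it
is reduced. Two general linear forms $l_1,l_2$ define a $\p^3$ that misses $C\cup\Sing X$ and
cuts $X$ in a smooth curve $Y$. The module $N/(l_1,l_2)N$ has depth two and associated sheaf
$\OO_Y$, so $h^0(\OO_Y)=\dim N_0=1$. Distinct components of $X$ would cut disjoint curves in $Y$.
Hence $X$ is integral.

Finally, $X$ is integral and lies in no hyperplane, so \eqref{eq:lift} is exact for every $H$.
Its outer terms vanish, and we get $h^0(\II_{X\cap H}(3))=1$. This completes the proof of
\eqref{it:coh}.
\end{proof}

\section{Congruences of lines and Monge-Amp\`ere equations}\label{sec:3}

We first recall the congruences of \cite[Sections~2 and~3]{DM}, whose coordinates
$y_0,\dots,y_5$ are our $s,x_1,\dots,x_4,-t$. For $u\in\CC^5$ consider the line
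\[
\ell_u\colon\quad x_i=su_i+tu_{i+1}\qquad(i=1,\dots,4)
\]
and the Hankel matrix $P(u)=(u_{i+j-1})_{1\le i,j\le3}$. The $\ell_u$ are the lines disjoint from
$L$ in the five-dimensional family called $\Gamma$ in \cite{DM}. A linear combination $h(u)$ of $1$
and of the minors of all orders of $P(u)$ defines a congruence $B_h$, the closure of
$\{\ell_u\mid h(u)=0\}$.

For general $h$, this is the congruence that Agafonov and Ferapontov \cite{AF} attach to a
completely exceptional Monge-Amp\`ere equation of order four. It gives the second family of
\cite{DM}. The Pl\"ucker coordinates of $\ell_u$ span the same space as $1$, the $u_i$ and the
$2\times2$ minors of $P(u)$. So the $h$ which do not involve $\det P(u)$ correspond to the
hyperplane sections of $\Gamma$, and they give the first family of \cite{DM}.

Let $G=(P(u)\ \ \mathrm{Id}_3)$, and let $G_{ijk}$ be its submatrix on the columns $i,j,k$. Every
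$h$ can be written as
\[
h=\sum c_{ijk}\det G_{ijk},
\]
and $c_{123}$ is the coefficient of $\det P(u)$. Recall that the \emph{foci} of a congruence are
the images of the ramification points of the projection from its incidence variety to $\p^5$.

\begin{prop}
Let $c$ be general in $V_1$ or in $V_2$. The foci of $B_h$ on the lines $\ell_u$ with $h(u)=0$
are exactly the points of $X\setminus L$. Hence the threefolds of Theorem~\ref{thm:main} are the
sextic focal threefolds of \cite{DM}.
\end{prop}

\begin{proof}
Fix $p\notin L$ and evaluate all matrices at $p$. Let $w=(t^2,-st,s^2)^\top$ be the cross product
of the rows of $T$. The condition $p\in\ell_u$ reads $A=TP(u)$, or $\beta=TG$. Its solutions $u$
form an affine line, on which $P(u)=P_0+\lambda ww^\top$ with $\lambda\in\CC$.

The entries $i,j,k$ of $\sigma_{ijk}$ form the cross product of the rows of $TG_{ijk}$, which equals
$\operatorname{adj}(G_{ijk})\,w$. Hence $G\sigma_{ijk}=\det(G_{ijk})\,w$, and on that line
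\[
h(u)\,w=G\sigma=P_0a+b+\lambda(w^\top a)\,w.
\]
So $h$ has degree at most one in $\lambda$. The hypersurface $h=0$ is smooth, because the constant
term of $h$ is general. Therefore $p$ is a focus if and only if $h$ and
$\partial h/\partial\lambda$ have a common zero on the line, that is, if and only if $w^\top a=0$
and $P_0a+b=0$. The first equation says that $a=T^\top\mu$ for some $\mu\in\CC^2$, and the second
then becomes $b=-A^\top\mu$. Together they say that $\sigma(p)$ lies in the image of $\alpha(p)$,
that is, $p\in Z$.
\end{proof}

\begin{thebibliography}{Mum67}

\bibitem[AF01]{AF}
S.~I. Agafonov and E.~V. Ferapontov, \emph{Systems of conservation laws of Temple class, equations
of associativity and linear congruences in $\p^4$}, Manuscripta Math. \textbf{106} (2001), no.~4,
461--488.

\bibitem[BE73]{BE}
D.~A. Buchsbaum and D. Eisenbud, \emph{What makes a complex exact?}, J. Algebra \textbf{25} (1973),
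259--268.

\bibitem[Dal85]{Da}
M. Dale, \emph{Severi's theorem on the Veronese-surface}, J. London Math. Soc. (2) \textbf{32}
(1985), 419--425.

\bibitem[DM08]{DM}
P. De Poi and E. Mezzetti, \emph{Congruences of lines in $\p^5$, quadratic normality, and completely
exceptional Monge-Amp\`ere equations}, Geom. Dedicata \textbf{131} (2008), 213--230; arXiv:0710.5110.

\bibitem[Han10]{Han}
F. Han, \emph{Geometry of the genus $9$ Fano $4$-folds}, Ann. Inst. Fourier (Grenoble) \textbf{60}
(2010), no.~4, 1401--1434; arXiv:0901.1054.

\bibitem[Mum67]{Mum}
D. Mumford, \emph{Pathologies III}, Amer. J. Math. \textbf{89} (1967), 94--104.

\bibitem[OS86]{OS}
C. Okonek and H. Spindler, \emph{Mathematical instanton bundles on $\p^{2n+1}$}, J. Reine Angew.
Math. \textbf{364} (1986), 35--50.

\bibitem[Sch90]{Sch}
M. Schneider, \emph{Vector bundles and low-codimensional submanifolds of projective space: a problem
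list}, Topics in algebra, Part 2 (Warsaw, 1988), Banach Center Publ. 26, PWN, Warsaw, 1990, 209--222.

\bibitem[Sev01]{Sev}
F. Severi, \emph{Intorno ai punti doppi impropri di una superficie generale dello spazio a quattro
dimensioni, e a' suoi punti tripli apparenti}, Rend. Circ. Mat. Palermo \textbf{15} (1901), 33--51.

\end{thebibliography}
\end{document}
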